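# Extraordinary-log bounds for the three-dimensional $XY$ model from conventional scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a strongly coupled surface of the critical three-dimensional $XY$ model, correlations are expected to decay as a power of $\ln r$. The support so far is renormalization-group (RG) analysis and numerics. We prove logarithmic bounds on the lattice, conditional on three standard scaling estimates for the model without surface enhancement. At large enhancement, $g(r)$ lies between two negative powers of $\ln r$, and the helicity modulus obeys $\Upsilon L\asymp\ln L$. The upper bounds hold for every enhancement and carry the RG constants: $g(r)\le(\ln r)^{-1/(2\pi\alpha)+o(1)}$ and $\Upsilon L\le(2\alpha+o(1))\ln L$. Under these assumptions, surface long-range order and the proposed large-distance plateau are both excluded.

***Introduction.***—Critical correlations normally decay as a power of distance. Metlitski [1] predicted an exception on the surface of the three-dimensional O($N$) model. In his theory the critical bulk adds an amount $\alpha$ to the surface stiffness for each factor $e$ in length. For $N=2$ this gives

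$$g(r)\sim(\ln r)^{-1/(2\pi\alpha)},\qquad \Upsilon L\simeq2\alpha\ln L. \tag{1}$$

Earlier simulations had left open whether the $XY$ surface orders at bulk criticality [2]. Hu, Deng and Lv [3] found Monte Carlo evidence for logarithmic behavior, with exponent $0.59(2)$ and $\alpha=0.27(2)$. They also conjectured that $g(r,L)$ has an $r$-independent plateau once $\ln r$ exceeds a fractional power of $\ln L$.

Later work obtained $\alpha=0.300(5)$ from a surface with fixed spins [4] and accounted for the finite-size scaling with one running coupling [5]. Bootstrap and fuzzy-sphere calculations support $\alpha>0$ [6], and field theory argues against surface order [7]. These works rely on fits or on an effective theory of the ordered boundary.

In this work we derive the logarithms from correlation inequalities. We assume nothing about the enhanced surface, and we do not assume conformal invariance.

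***Main results.***—Consider

$$\mathcal H/k_BT=-\sum_{\langle xy\rangle}K_{xy}\cos(\theta_x-\theta_y)$$

on an $L^3$ lattice with $L$ even. The vertical direction is open and the other two are periodic. Surface bonds have strength $K'=(1+\kappa)K$, and all others have $K=K_c$. Let $g(r)$ be the surface correlation at distance $r$ along an axis. Below, $c$ and $C$ are positive constants independent of all lengths.

The *core* of a cube $Q$ is the column above the central third of its floor, up to mid-height. Its top layer is denoted $V(Q)$. Our hypotheses concern systems in which all bonds equal $K_c$.

* **(H1)** The magnetization at the center of a cube of side $n$ with aligned boundary spins is at most $Cn^{-\Delta}$, where $\Delta<1$.
* **(H2)** In a free cube of side $n$, two core sites at heights $z,z'\ge1$ have correlation at least $c\,(zz'/n^2)^{\zeta}n^{-2\Delta}$, where $\zeta<1$.
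* **(H3)** Freeze a cube of side $n$ at angle $\vartheta$, and the exterior of the concentric cube of side $3n$ at angle $0$. The second derivative of the free energy at $\vartheta=0$ is bounded in $n$.

These express bulk hyperscaling and scaling at the ordinary transition. The accepted values are $\Delta=(1+\eta)/2\approx0.519$ [8] and $\zeta=(\eta_\parallel-\eta)/2\approx0.70$ [2]. We do not prove the hypotheses.

**Theorem 1.** Assume (H1) and (H2). There is $\kappa_0$ such that for $\kappa\ge\kappa_0$, large $L$ and $2\le r\le L/2$,

$$g(r)\ge c\,(\ln r)^{-C},\qquad \Upsilon L\ge c\ln L. \tag{2}$$

To define $\alpha$, freeze the whole boundary of a box at angle $0$ and let all faces except the floor recede. Set $T_\infty(y)=K^2\langle\sin\theta_{0^+}\sin\theta_{y^+}\rangle$, where $y^+$ is the site above $y$, and

$$A(n)=\tfrac12\sum_{|y|\le n}y_1^2\,T_\infty(y),\qquad \alpha=\limsup_{n\to\infty}\frac{A(n)}{\ln n}.$$

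If $T_\infty(y)\simeq C_t|y|^{-4}$, this is the RG parameter $\alpha=\pi C_t/2$ of Ref. [1]. Let $g_s(r)$ be the correlation between the mean spins of two $s\times s$ surface blocks displaced by $r$, so that $g_1=g$.

**Theorem 2.** Assume (H3). Then $\alpha<\infty$. For every $\kappa\ge-1$ and every $0<\hat\eta<1/(2\pi\alpha)$,

$$\Upsilon L\le(2\alpha+o(1))\ln L, \tag{3}$$

$$g_s(r)\le C\Big(\frac{\ln 2s}{\ln 2r}\Big)^{\hat\eta}g_s(0),\qquad 1\le s\le r\le L/2. \tag{4}$$

Together, (2) and (3) give $\alpha>0$. The case $s=1$ of (4) gives $g(r)\le C(\ln r)^{-\hat\eta}$, so the surface does not order.

Now take $r=L/2$ and $\ln s=(\ln L)^\gamma$, with $\gamma<1$ close to $1$. The plateau of Ref. [3] would make $g_s(L/2)$ comparable to $g_s(0)$. By (4), their ratio tends to zero.

***Technical aspects.***—Fourier expansion assigns to each bond an integer current $j$. Its weight is the Bessel function $I_j(K)$ for a cosine bond and $e^{-j^2/2\beta}$ for a Villain bond. The correlation $Z(q)=\langle e^{iq\cdot\theta}\rangle$ is the weight of currents with divergence $q$, divided by that for $q=0$. We write $G(x,y)=Z(\delta_x-\delta_y)$.

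For an even weight $w'$, write $w'\succeq w$ if the matrix $w'(\frac{p+p'}2)\,w(\frac{p-p'}2)$ is positive semidefinite. Entries with $p\not\equiv p'$ mod 2 are zero. We use three cases.

(a) $I_j(K_1)\succeq I_j(K_2)e^{ij\vartheta}$ for $K_1\ge K_2\ge0$ and any twist $\vartheta$. This is Ginibre's expansion [9]. It covers deleting bonds and freezing spins.

(b) $e^{-\mathcal Q/2}\mathcal L\succeq e^{-\mathcal Q/2}$, where $\mathcal Q$ is a quadratic form in several currents and $\mathcal L$ is the Laplace transform of a positive measure. Indeed, the matrix is $e^{-\mathcal Q(p)/4}\mathcal L(\frac{p+p'}2)e^{-\mathcal Q(p')/4}$. In particular, a smaller form dominates a larger one. Real arguments are allowed, as are complex ones with $p'$ conjugated.

(c) $I_j(K')\succeq e^{-j^2/2\beta}$ when $K'$ is large enough given $\beta$. See the Supplementary Materials (SM), Sec. I.

Suppose a model $\mathsf M'$ dominates $\mathsf M$ factor by factor. Multiply the matrices, and sum over $j'+j$ and $j'-j$ with prescribed divergences. This shows that

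$$\langle p|p'\rangle:=Z'\!\Big(\frac{p+p'}2\Big)\,Z\Big(\frac{p-p'}2\Big) \tag{5}$$

is a positive semidefinite scalar product. The Cauchy–Schwarz inequality for the pairs $(q,-q)$ and $(p+q,p-q)$ gives

$$|Z(q)|\le Z'(q),\qquad Z(p+q)Z(p-q)\ge Z(p)^2Z(q)^2. \tag{6}$$

The second inequality uses $\mathsf M'=\mathsf M$; its Gaussian version is in Ref. [10]. Contracting the matrices with a linear function $W$ of the currents also gives $\langle W^2\rangle\le\langle W^2\rangle'$.

An integer-valued $W$ can be prescribed like a divergence. If $P$ is its law, then $Z_k=P(k)/P(0)$ obeys (6), so $P(k-1)^2\le Z_1^{-2}P(k)P(k-2)$. Cauchy–Schwarz applied to $1=\sum_kk[P(k-1)-P(k)]$ then yields

$$Z_1^{-2}\ge1+1/\langle W^2\rangle. \tag{7}$$

We also use the following result of Ref. [11]. In an $XY$ ferromagnet with nonnegative fields along angle $0$, a product of factors $\sin\theta_x$ has nonnegative mean. Its covariance with any product of factors $\cos\theta_x$ is nonpositive.

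Apply this at zero field to $\cos\theta_a\cos\theta_c$ and $\sin\theta_b\sin\theta_d$, exchange $c$ and $d$, and add. The result is the Gaussian inequality (cf. [12])

$$Z(\delta_a+\delta_b-\delta_c-\delta_d)\le G(a,c)G(b,d)+G(a,d)G(b,c). \tag{8}$$

It extends to Villain bonds, which are limits of chains of cosine bonds.

Conditioning on the spins outside a cube produces a twisted version of the aligned-boundary model. Suppose $Q$ has side $n$ and bonds at most $K_c$. Then (6), (8) and (H1) give, for $v,v'\in V(Q)$ and any exterior configuration,

$$|\langle e^{i(\theta_v-\theta_{v'})}\rangle|\le C(1+|v-v'|)^{-2\Delta},\qquad|\langle e^{i(\theta_v+\theta_{v'})}\rangle|\le Cn^{-2\Delta}. \tag{9}$$

For the first bound, condition outside two disjoint cubes around $v$ and $v'$. That bound also holds for all pairs in any subgraph of the bulk. Since $\Delta<1$, its average over a square of side $n$ is $O(n^{-2\Delta})$.

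The next lemma joins two systems in series. It adapts the second-moment method for Ising currents [13].

**Lemma 1.** Let $\mathsf M_1,\mathsf M_2$ be subgraphs of a connected $XY$ ferromagnet $\mathsf M'$. Let $\bar G_i$ be the average of $G_i$ over $S\times S$, for a set $S$ of sites. Then

$$G'(x,y)\ge\frac{\min_SG_1(x,\cdot)\,\min_SG_2(y,\cdot)}{8\,(\bar G_1\bar G_2)^{1/2}}.$$

*Proof.* Apply Cauchy–Schwarz to $|\delta_y-\delta_x\rangle$ and $\sum_{v\in U}|\delta_y+\delta_x-2\delta_v\rangle/G'(y,v)$, and then use (8). For any set $U$ this gives

$$\Big[\sum_{v\in U}G_1(x,v)\Big]^2\le2G'(x,y)\sum_{v,v'\in U}G_1(v,v')\frac{G'(x,v')}{G'(y,v')}. \tag{10}$$

Let $\tau$ be a median over $S$ of the last ratio. Taking $U\subset S$ where the ratio is at most $\tau$ gives $\min_SG_1(x,\cdot)^2\le8\tau G'(x,y)\bar G_1$. Exchanging $x$ and $y$ gives $\min_SG_2(y,\cdot)^2\le8\tau^{-1}G'(x,y)\bar G_2$. Multiply the two. ∎

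***Emergence of logarithmic stiffness.***—We first treat a surface without vortices. A *box* consists of a square $B$ of side $n=3^k$ and a free bulk cube $Q_B$ above it. The square carries a real field with weight $\exp[-\frac\lambda2\sum(\nabla\phi)^2]$, where $\lambda\ge2$.

The two are coupled by $K\cos(\phi_x-\theta_{x^+})$ only at *terminals* $x$. These are the centers of the triadic subsquares of a fixed side $a\ge3$. Let $\bar\phi_B$ be the mean of $\phi$ over the left and right sides of $B$, and put

$$F_B=n^{-1}\sum\nabla_1\phi,\qquad R_k=\langle F_B^2\rangle.$$

Thus $1/R_k$ measures the stiffness of the box.

For a real flow $J$, write $\phi(J)=\sum_eJ_e\nabla_e\phi$. *Cutting* a surface bond removes it from the action and replaces $\nabla_e\phi$ in observables by an independent Gaussian of variance $1/\lambda$. This forbids fluctuating current through the bond, so it enlarges the form in (b).

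By (5) with imaginary sources, cutting or deleting bonds increases $\langle e^{\phi(J)}\rangle$ and $\langle\phi(J)^2\rangle$. Cutting every bond gives $\langle e^{\phi(J)}\rangle\le e^{\|J\|^2/2\lambda}$. Iterating the case $Z(J)\ge Z(J/2)^4$ of (6) gives

$$\langle\cos\phi(J)\rangle\ge e^{-\langle\phi(J)^2\rangle/2}. \tag{11}$$

The first step shows that sparse, fluctuating terminals magnetize the deep bulk as well as a frozen wall does, up to a constant.

**Lemma 2.** There are $\lambda_0$ and $C_1\ge2$ such that, for $\lambda=\lambda_0$, $n\ge a^{C_1}$ and $v\in V(Q_B)$,

$$\langle\cos(\theta_v-\bar\phi_B)\rangle\ge cn^{-\Delta}.$$

*Proof.* Fix a large power $\Lambda$ of $3$. Divide the central third of a square of side $\Lambda m$ into cells of side $3m$, and call their middle $m\times m$ squares its *children*. Starting from $B$, iterate down to squares of side in $[a,\Lambda a)$. Keep only the central terminals of these last squares.

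The Gaussian weight of the terminal currents is $\exp(-\min\|I\|^2/2\lambda)$. The minimum is over real flows $I$ carrying these currents to the uniform distribution on the left and right sides of $B$.

Route each current first to the sides of its smallest square, and then from the sides of each child to those of its parent. The first step has energy at most $C\ln(\Lambda a)$ for a unit current. Each later step can be spread over the corridors between children, with $O(1/m)$ per bond. Child currents $q_b$ therefore cost at most $C_\Lambda\sum_bq_b^2$. Flows belonging to different parents use disjoint bonds.

By (b), for $\lambda\ge C_\Lambda$ the surface dominates a tree of Villain bonds with one spin $o_b$ for each square $b$. The top spin represents $e^{i\bar\phi_B}$. Child–parent bonds have $\beta=1$, and terminal bonds have $1/\beta\le C\ln(\Lambda a)$.

Consider a square $b$ of side $m$, together with its cube and its subtree. Define $\mu$ so that $\mu m^{-\Delta}$ is the average of $G(o_b,\cdot)$ over $V(Q_b)$. Apply (10) with $\mathsf M_1=\mathsf M'$, $x=o_b$ and $y\in U=V(Q_b)$. With (H2) and (9), this gives the pointwise bound $G(o_b,y)\ge c\mu m^{-\Delta}$.

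Now apply Lemma 1 to the parent, with $x$ its top spin and $y$ in its set $V$. Let $S$ be the union of the sets $V(Q_b)$ of its $\Lambda^2/81$ children. Let $\mathsf M_1$ consist of the child systems, joined only at $x$, and let $\mathsf M_2$ be the free parent cube. Correlations between different children factorize in $\mathsf M_1$. Hence, with constants independent of $\Lambda$,

$$\min_SG_1\ge c\mu m^{-\Delta},\qquad \bar G_1\le C(\Lambda^{-2}+\mu^2)m^{-2\Delta},$$

$$\min_SG_2\ge c\Lambda^{-\zeta}(\Lambda m)^{-2\Delta},\qquad \bar G_2\le C(\Lambda m)^{-2\Delta}.$$

Therefore

$$\mu_{\rm parent}\ge c\,\Lambda^{1-\zeta}\min(\mu,\Lambda^{-1}).$$

Choose $\Lambda$ with $c\Lambda^{1-\zeta}\ge2$, and then $\lambda_0\ge\max(2,C_\Lambda)$. For the smallest squares, (H2) gives $\mu\ge(\Lambda a)^{-C}$. After $O(\ln a)$ generations $\mu$ reaches $1/\Lambda$, and it stays at least that large. ∎

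From now on $\lambda=\lambda_0$ and $\epsilon=1/(2C_1)$. The second step shows that most scales add a fixed amount of stiffness. The use of a subadditive free-boundary quantity follows homogenization theory [14].

**Lemma 3.** If $a\le3^{\epsilon k}$, then $R_k\le C/k$.

*Proof.* Cutting into smaller boxes gives $R_{i'}\le R_i+3^{-i}$ for $i'\ge i$. So $\tilde R_i=R_i+2\cdot3^{-i}$ is decreasing. We may assume that $k$ is large and $R_k\ge1/k$. Then $\tilde R_i=(1+o(1))R_i$ for $k/3\le i\le k$.

Put $h=\lceil\log_3k\rceil$, and call $i\in[k/2,k-4]$ *steady* if $\tilde R_{i-h}\le2\tilde R_i$. Since $1/k\le\tilde R\le1$, all but $O(\ln^2k)$ of these indices are steady. For steady $i$, cut into $9^h$ boxes and use $\langle\cosh F\rangle\le2$:

$$\ln\langle e^F\rangle_i\le9^h\ln\langle e^{F/3^h}\rangle_{i-h}+3^{h-i}\le\tfrac12R_{i-h}+2\cdot9^{-h}+3^{h-i}\le2R_i.$$

As $R_i\le1/2$, it follows that $\langle F^4\rangle_i\le100R_i$.

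Let $n=3^i$, and let $\mathsf M'$ be a box of side $81n$ with functional $F$. We weaken it in two ways.

* $\mathsf M_1$ is cut into independent boxes of side $3n$.
* $\mathsf M_2$ is cut into independent boxes of side $n$. It also retains a detached free cube of side $27n$, centered just above them.

In both, $\langle F^2\rangle$ exceeds its value in $\mathsf M'$ by at most $\delta=R_i-R_{i+4}+2/n$.

Let $B$ be the central square of side $3n$, and let $B'$ be its right neighbor. For $v\in V(Q_B)$ and $v'\in V(Q_{B'})$, let $q$ be the source of the observable

$$\exp i\big[(\theta_v-\bar\phi_B)-(\theta_{v'}-\bar\phi_{B'})\big].$$

Lemma 2 gives $Z_1(q)\ge cn^{-2\Delta}$.

In $\mathsf M_2$, we first write $\bar\phi_{B'}-\bar\phi_B$ as a sum of horizontal gradients. It equals $\frac16\sum_bF_b$ over the 18 small squares of $B\cup B'$, plus cut-bond terms with positive coefficients and variance $O(1/n)$. Both $v$ and $v'$ lie in the core of the detached cube. So (H2) gives $Z_2(q)\ge cn^{-2\Delta}$, and (6) gives the same bound for $Z'(q)$.

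In each model, let $\Phi$ be the average over $v,v'$ of $\partial_t\ln Z(q+tF)|_{t=0}$. In the scalar product (5) for $(\mathsf M',\mathsf M_l)$, $l=1,2$, take

$$u=\partial_t|2tF\rangle\big|_{t=0},\qquad e=\operatorname{avg}_q\frac{|2q\rangle}{Z'(q)Z_l(q)}.$$

Then $\|u\|^2=\langle F^2\rangle_l-\langle F^2\rangle'\le\delta$ and $\langle e|u\rangle=\Phi'-\Phi_l$. By (9),

$$\|e\|^2\le Cn^{8\Delta}\operatorname{avg}_{q,\tilde q}Z'(q+\tilde q)Z_l(q-\tilde q)\le C.$$

Hence $|\Phi_1-\Phi_2|^2\le C\delta$.

Reflecting $B$ or $B'$ reverses its $F$ and preserves its $\bar\phi$ and $V$. So $\Phi_1=0$. In $\mathsf M_2$ the detached cube does not respond to $F$, and the cut bonds contribute negatively. Using $x\sin(x/6)\ge x^2/6-x^4/1296$ and the fourth-moment bound,

$$-\Phi_2\ge\frac{18}{81}\,\frac{\langle F_b\sin(F_b/6)\rangle}{\langle\cos(F_b/6)\rangle}\ge\frac{R_i}{54}.$$

Thus $R_i^2\le C\delta$, which gives $1/\tilde R_{i+4}-1/\tilde R_i\ge c$. Summing over steady $i$ proves the lemma. ∎

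***Logarithmic lower bounds.***—We now prove Theorem 1. Bounded $r$ follows by keeping a single chain of bonds, so let $r$ be large.

Let $\gamma_0$ be the straight unit current from $0$ to $x=(r,0)$. Put $\ell(y)=\ell_0+\operatorname{dist}(y,\{0,x\})$, with $\ell_0$ a large constant. Add to $\gamma_0$ the plaquette loops weighted by $\pm\frac1{2\pi}\arg\frac y{y-x}$, smoothly cut off at distance $r/4$ from the segment. With the sign that cancels the jump, we obtain a real flow $J$ with

$$|J|\le C/\ell,\qquad|\nabla J|\le C/\ell^2.$$

Outside neighborhoods of radius $\ell_0$ of the endpoints, cover the support of $J$ by disjoint triadic squares of side $n\asymp\ell^{1/2}$. Give each square the largest triadic terminal spacing $a\le n^\epsilon$.

Keep only this surface, the cubes above the squares, and the terminal bonds. Replace the surface bonds by Villain bonds using (c), and discard the extra winding sectors of the surface current. Each step lowers the correlation, the last because $1\succeq\delta_{j,0}$. Therefore

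$$g(r)\ge\frac{\sum_q\omega(q)\,\nu(\gamma_0+\gamma_q)}{\sum_q\omega(q)\,\nu(\gamma_q)},\qquad\nu(\gamma)=\sum_he^{-\|\gamma+\partial h\|^2/2\beta}. \tag{12}$$

Here $q$ denotes the terminal currents, which are neutral in each square, and $\omega(q)$ is their bulk weight. The integer flow $\gamma_q$ carries them inside the squares. The sum over $\partial h$ runs over integer combinations of plaquette loops.

Let $E$ be the projection of $\gamma$ orthogonal to all plaquette loops. Section II of the SM proves the following.

**Lemma 4.** For large $\beta$, there is a weight $\tilde\nu\succeq e^{-\|E\|^2/2\lambda}$ on the flows $k\gamma_0+\gamma_q$, $k\in\mathbb Z$, with $|\tilde\nu/\nu-1|\le C/\min\ell$.

By (6), up to a factor $1-C/\min\ell$, the ratio (12) is at least $\langle\cos\phi(J)\rangle$ for a Gaussian surface. Cut all bonds not inside a square. In each square, split $J$ into a constant flow and a remainder. Lemma 3 bounds the constant part, and the free bound controls the remainder and the cut bonds:

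$$\langle\phi(J)^2\rangle\le C+C\sum_{|y|\le2r}\Big[\frac1{\ell^2\ln\ell}+\frac1{\ell^3}+\frac1{\ell^{5/2}}\Big]\le C\ln\ln r.$$

Now (11) gives the first bound in (2).

For the second, recall that $\Upsilon L=\langle W^2\rangle$, where $W$ is the total winding number in direction 1. The ratio $Z_1=P(1)/P(0)$ is bounded below by (12), with $\gamma_0$ a loop around the surface.

Take $\ell\equiv L$, and $J=1/L$ on all surface bonds in direction 1. The squares cover all but a fraction $O(L^{-1/2})$ of the surface, so $\langle\phi(J)^2\rangle\le C/\ln L$. Thus $Z_1\ge1-C/\ln L$, and (7) gives $\Upsilon L\ge c\ln L$. ∎

***Scaling relation.***—We now prove Theorem 2. Freeze a set of sites at angle $0$. For a frozen site $x$, put $t_x=K\sum_u\sin\theta_u$, summed over its free neighbors. Let $q_x$ be the current entering $x$ from them, and let $T(x,x')=\langle t_xt_{x'}\rangle\ge0$. Differentiating twice in the frozen angles, and using $\sum_xq_x=0$, gives

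$$\sum_{x'}T(x,x')=K\sum_u\langle\cos\theta_u\rangle,\qquad\Big\langle\Big(\sum_xf_xq_x\Big)^2\Big\rangle=\tfrac12\sum_{x,x'}T(x,x')(f_x-f_{x'})^2. \tag{13}$$

By Ref. [11], freezing more sites lowers $T$, and deleting frozen sites raises it. In particular, the limit $T_\infty$ exists.

Sum $T(x,x')$ over $x$ in a cube of side $m$ and $x'$ outside the concentric cube of side $3m$. After the frozen sites in between are deleted, this sum is the variance of the current between the two groups. That variance grows when bonds are added, so (H3) bounds it by $C$. We call this the *block bound*. It gives $\sum_{|y|\ge m}T_\infty(y)\le C/m^2$, so $\alpha<\infty$.

*Proof of (4).* Freeze the hemispherical shells $n\le|y|<n+1$ and $2n\le|y|<2n+1$, where $n=2^i$. The current between them is $W=\sum_ej_e\nabla_ef$, where $f$ rises from $0$ to $1$ linearly in $\ln|y|$.

Freezing the surface between the shells increases $\langle W^2\rangle$, which can then be computed from (13). There are three contributions.

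* Bonds with both ends frozen carry independent currents and contribute $O(1)$.
* Pairs at distance $\asymp m$, with one site on a shell and $f_x\ne f_{x'}$, are covered by $O(n/m)$ blocks of side $\asymp m$. Each block contributes $O(m^2/n^2)$, so the sum over dyadic $m$ is $O(1)$.
* Pairs on the surface have $T\le T_\infty$ and contribute at most $A(4n)\|\nabla f\|^2$, with the norm taken on the surface. This follows by Fourier transformation from square symmetry and $1-\cos k_1y_1\cos k_2y_2\le\sum_ly_l^2(1-\cos k_l)$.

Since $\|\nabla f\|^2\to2\pi/\ln2$,

$$\langle W^2\rangle_i\le(2\pi\alpha+o(1))\,i.$$

Enclose the two $s\times s$ blocks in half-balls of radius $2^{i_0}\asymp s$, and choose $2^{i_1}\asymp r$ below $r/3$. If $i_0\ge i_1$, then (4) follows from Cauchy–Schwarz. Otherwise, condition on all relative angles within each half-ball.

This leaves two rigid bodies with twisted bonds. By (6), their correlation increases when the twists are removed and the shells of radii $2^i$ around both are made rigid. It then factorizes over consecutive shells, and each factor is the quantity $Z_1$ in (7). Writing $\Psi,\Psi'$ for the block spins,

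$$g_s(r)\le\langle|\Psi||\Psi'|\rangle\prod_{i_0\le i<i_1}\Big(1+\frac1{\langle W^2\rangle_i}\Big)^{-1}.$$

Since $\langle|\Psi||\Psi'|\rangle\le g_s(0)$, this proves (4).

*Proof of (3).* Freeze both surfaces and the plane $y_1=0$. Open the system along that plane and take $f=y_1/L$. As above, frozen bonds, pairs involving the plane, and pairs farther apart than $L/10$ contribute $O(1)$. Unfreezing the plane raises the remaining $T$ to a translation-invariant function $T_L$. Hence

$$\Upsilon L\le\sum_{|y|\le L/10}y_1^2\,T_L(y)+O(1).$$

Compare with a cube $Q$ of side $L/2$ that stands on the surface and has frozen boundary. On its floor, $T_Q\le T_L$ and $T_Q\le T_\infty$. By (13) and (6), the total mass of $T_L(x,\cdot)$ is at most that of $T_Q(x,\cdot)$. So

$$\sum_{x'\in\rm floor}(T_L-T_Q)(x,x')\le\sum_{x'\notin\rm floor}T_Q(x,x').$$

By the block bound, the right side is at most $C/L^2$ for some $x$ in the central square of side $L/10$. Thus $\Upsilon L\le2A(L)+O(1)$. ∎

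***Discussions.***—Given conventional scaling of the bulk and of the ordinary transition, a strongly coupled $XY$ surface can be neither ordered nor algebraically correlated. Its stiffness grows logarithmically, and the two formulas in (1) hold as asymptotic upper bounds with the same microscopic $\alpha$.

Three questions remain. First, (H1)–(H3) are unproved for the $XY$ model. A closely related hyperscaling estimate has recently been obtained for the three-dimensional Ising model [15]. Second, the constants in (2) are not sharp, so equality in (1) is not established. Third, $\kappa_0$ is large because of the vortex expansion, whereas (2) is expected for all $\kappa$ above the special transition.

## Supplementary Materials

### I. Cosine and Villain bonds

Let $r_j=I_{j+1}(K')/I_j(K')$. For $j\ge0$ these ratios lie in $(0,1)$ and decrease, by Turán's inequality. They obey $1/r_{j-1}=2j/K'+r_j$. Hence $r_{j-1}/r_j\le1+2/K'$ for $j\ge1$, and $1/r_0\le1+2/K'$. So, for all integers $j$,

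$$0\le\ln\frac{I_j^2}{I_{j-1}I_{j+1}}\le\frac4{K'}.$$

Divide the matrix in (c) by $\sqrt{I_pI_{p'}}$, and put $d=(p-p')/2$. Its entries become $e^{-d^2/2\beta}$ times a number in $[1,e^{2d^2/K'}]$.

The Toeplitz matrix $e^{-d^2/2\beta}$ has a strictly positive symbol, by Poisson summation. The correction has operator norm at most $\sum_de^{-d^2/2\beta}(e^{2d^2/K'}-1)$, which vanishes as $K'\to\infty$. This proves (c).

### II. Removal of surface vortices

We prove Lemma 4. Write $\gamma=E+\partial\sigma$, with $\sigma$ a real function on plaquettes. We use the Fröhlich–Spencer expansion [16], in the form of Theorem 1.6 of Ref. [17] applied to Fejér kernels. For large $\beta$ it states that

$$\nu(\gamma)\propto e^{-\|E\|^2/2\beta}\;\mathbb E\prod_{\rho\in\mathcal N}\big[1+z_\rho\cos(\varphi_\rho+2\pi\sigma\cdot\rho)\big].$$

The relative error can be made arbitrarily small, uniformly in $\sigma$, by raising the degree of the kernels. The probability average $\mathbb E$ does not depend on $\sigma$. It runs over phases $\varphi_\rho$ and over families $\mathcal N$ of nonzero, neutral, integer plaquette charges with disjoint supports. If $d_\rho$ is the diameter of $\rho$, then

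$$|z_\rho|\le e^{-c_0\beta[\|\rho\|_2^2+\ln(1+d_\rho)]}\le(eN_\rho)^{-c_0\beta},\qquad N_\rho=(1+d_\rho)\|\rho\|_2^2,$$

where $c_0>0$ is an absolute constant.

*Thinning.* Declare each $\rho$ *active* independently with probability $p_\rho=|z_\rho|^{1/2}$. Give it the factor $1+\operatorname{sgn}(z_\rho)\,p_\rho\cos(\cdots)$ if it is active, and $1$ otherwise. This preserves the average. For fixed $\mathcal N,\varphi,\sigma$, the activities remain independent after reweighting by these factors, with probabilities at most $2p_\rho$.

Cover the surface by discs $D$ of radius $a\asymp\ell^{\epsilon/2}$ with bounded overlap, such that the concentric half-size discs still cover it. We can arrange that a terminal or endpoint in a disc lies at its center. Choose an anchor in the support of each $\rho$. Assign $\rho$ to a disc whose inner half contains the anchor, at distance $r_\rho$ from the center.

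Call an active set *good* if, in every disc, all active charges have $N_\rho\le a^{1/2}$ and

$$\sum_{\rho\text{ active}}X_\rho\le\ln a,\qquad X_\rho=\frac{N_\rho^2\ln a}{a^2}+\min\Big(1,\frac{N_\rho^2}{(1+r_\rho)^2}\Big).$$

Each plaquette anchors at most one charge. So the first condition fails with reweighted probability at most $Ca^{2-c_0\beta/4}$. The remaining charges have $X_\rho\le2$, and their sum has mean at most $Ce^{-c_0\beta/2}\ln a$.

By the exponential Chebyshev inequality, for any fixed $P$ a disc fails with probability at most $a^{-P}$ once $\beta$ is large. Taking $P=6/\epsilon$, the total failure probability is at most $C\sum_y\ell(y)^{-3}\le C/\min\ell$.

Let $\tilde\nu$ be the contribution of good active sets, symmetrized under $\gamma\to-\gamma$. It has the accuracy claimed in Lemma 4.

*Local form of the phases.* An active $\rho$ in a good set is the curl of an integer flow $m_\rho$. This flow can be supported within distance $N_\rho$ of the anchor, with $\|m_\rho\|_1\le N_\rho$. Since $\gamma$ is an integer flow, $\sigma\cdot\rho\equiv-E\cdot m_\rho$ mod 1.

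In a disc, $E$ has no curl, and its only divergence is an integer $q$ at the center. Write $E=q\Gamma+E'$, where $\Gamma$ is the lattice Coulomb field, so that $|\Gamma|\le C/(1+r)$ at distance $r$.

The flux through concentric contours gives $q^2\ln a\le C\|E\|_D^2$, and hence $\|E'\|_D\le C\|E\|_D$. The components of $E'$ are harmonic. So $|E'|\le C\|E\|_D/a$ within radius $3a/4$.

Let $\xi_\rho$ be $2\pi\Gamma\cdot m_\rho$ reduced to $[-\pi,\pi)$, and define the linear functional

$$u_\rho(\gamma)=-\xi_\rho q-2\pi E'\cdot m_\rho.$$

Then $u_\rho\equiv2\pi\sigma\cdot\rho$ mod $2\pi$. Also $|\xi_\rho|\le C\min(1,N_\rho/(1+r_\rho))$, so $u_\rho^2\le CX_\rho\|E\|_D^2/\ln a$. For a good set, therefore,

$$\sum_{\rho\text{ active}}u_\rho^2\le C\|E\|^2, \tag{S1}$$

with $C$ independent of $\beta$.

*Positivity.* Put $t=1/(c_0\beta)$, and let $Y$ be a centered Gaussian of variance $t$. Then

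$$e^{tu^2/2}\,[1\pm p\cos(\varphi+u)]=\mathbb E_Y\,e^{uY}\big[1\pm p\,e^{1/2t}\cos(\varphi+Y/t)\big].$$

Since $p_\rho\le e^{-1/2t}$, each such factor is the Laplace transform of a positive measure.

After these factors are extracted from $\tilde\nu\,e^{\|E\|^2/2\lambda}$, what remains is

$$\exp\tfrac12\Big[(\lambda^{-1}-\beta^{-1})\|E\|^2-t\sum_{\rho\text{ active}}u_\rho^2\Big].$$

By (S1), this quadratic form is nonnegative for large $\beta$, so its exponential is also such a Laplace transform. Products and positive mixtures preserve the property. Case (b) now gives $\tilde\nu\succeq e^{-\|E\|^2/2\lambda}$. ∎
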